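\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On the Arithmetic Rank of Shellable Subspace Arrangements}
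\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the number of equations needed to define a shellable subspace arrangement whose codimension is large compared with its dimension, over any algebraically closed field.
For $n\ge 2m+3$, every shellable union of $m$-planes in $\PP^n$ is a set-theoretic complete intersection.
The proof converts a null-homotopy in a simplicial complex of frames into a cylinder that is closed in the complement of the arrangement, and uses this cylinder to attach one more subspace without adding an equation.
As applications, every connected union of lines in $\PP^n$ with $n\ge5$ is a set-theoretic complete intersection, and arithmetic rank equals projective dimension for all but finitely many shellable Stanley--Reisner rings of each dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

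The arithmetic rank $\ara Z$ of an algebraic set $Z$ is the least number of polynomials whose common zero set is $Z$. The set is a set-theoretic complete intersection if this number equals its codimension; for projective sets the polynomials are required to be homogeneous. We study this number for subspace arrangements
$$
Z=L_1\cup\cdots\cup L_r\subset \kk^N
$$
over an algebraically closed field $\kk$. The main examples are the cones over unions of lines in projective space, and the coordinate arrangements $Z_\Delta$ defined by the Stanley--Reisner ideal $I_\Delta$ of a simplicial complex $\Delta$ on $N$ vertices. We compute the number of equations in the following cases.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
arrangement & range & equations \\
\hline
connected union of lines in $\PP^n$ & $n\ge5$ & $n-1$ \\
\hline
shellable union of $m$-planes in $\PP^n$ & $n\ge 2m+3$ & $n-m$ \\
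\hline
$Z_\Delta$ with $\Delta$ shellable & $N\ge 2\dim\Delta+4$ & $\pd \kk[\Delta]$ \\
\hline
$Z_\Delta$ with $\depth\kk[\Delta]\le2$ & $\height I_\Delta\ge4$ & $\pd \kk[\Delta]$ \\
\hline
\end{tabular}
\end{center}
In each row the equations are homogeneous and their number is optimal. Our method does not treat the small codimensions outside these ranges (see Remark \ref{rem:limits}).

\subsection{Arithmetic Rank and Its Lower Bounds}

Every nonempty algebraic set in $\PP^n$ is an intersection of $n$ hypersurfaces, by a theorem of Eisenbud and Evans \cite{EE}. Hartshorne showed that an intersection of $n-1$ hypersurfaces is connected \cite{Hartshorne}. The converse question, which connected curves are intersections of $n-1$ hypersurfaces, is one of the oldest in the subject; see the survey \cite{Lyubeznik-survey}.

For subspace arrangements, the standard lower bounds come from the quasi-coherent and \'etale cohomology of the complement. They have combinatorial descriptions, for which we refer to Yan \cite{Yan} and to the recent work of Tsakiris and Varbaro \cite{TV}. For a coordinate arrangement, the quasi-coherent bound is Lyubeznik's inequality \cite{Lyubeznik-monomial}
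\begin{equation}\label{eq:Lyubeznik}
\pd\kk[\Delta]\le \ara Z_\Delta .
\end{equation}
The difficulty is to produce equations that attain it. Equality has been proved for a number of special families by explicit constructions, many of which start from a lemma of Schmitt and Vogel \cite{SV}. These families include ideals of small arithmetic degree \cite{KTY}, Cohen--Macaulay ideals of height two \cite{Kimura}, and Gorenstein ideals of height three \cite{KT}. Equality can also fail: the six-vertex real projective plane is Cohen--Macaulay in characteristic different from $2$, but its ideal is not a set-theoretic complete intersection \cite{Yan}.

Shellability is the usual combinatorial strengthening of the Cohen--Macaulay property, and it excludes this example. The results closest to ours are those of Barile and Terai. They controlled the arithmetic rank when a cone with a new vertex is attached over a face \cite{BT-cone}, and they proved that polygons give set-theoretic complete intersections \cite{BT-polygon}. To our knowledge, equality in \eqref{eq:Lyubeznik} was not known for general shellable complexes of any fixed positive dimension, however many vertices they have.

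\subsection{Shellings and Complexes of Frames}

We call $L_1,\dots,L_r$ a shelling of $Z$ if each $L_j$ with $j\ge2$ meets the union of its predecessors in a union of hyperplanes of $L_j$. Our main result is the following.

\begin{thm}[see Theorem \ref{thm:main}]
Let $1\le\delta\le d$, and suppose that $Z\subset\kk^N$ has a shelling by subspaces of dimension between $\delta$ and $d$. If $N\ge d+\delta+2$, then $Z$ is the zero set of $N-\delta$ homogeneous polynomials.
\end{thm}

When $Z$ has a component of dimension $\delta$, Krull's height theorem shows that fewer equations cannot suffice.

The topological input is a connectivity statement. For a linear subspace $E\subset Z$, consider the finite sets of vectors that are independent modulo $E$ and that span, together with $E$, a subspace of $Z$. They form a simplicial complex $\F_E(Z)$.

\begin{prop}[see Proposition \ref{prop:frames}]
If $Z$ has a shelling by subspaces of dimension at least $\delta$, then $\F_E(Z)$ is $(\delta-\dim E-2)$-connected.
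\end{prop}

\subsection{From Null-homotopies to Equations}

Suppose that $Z$ is already defined by $c=N-\delta$ forms, and that we wish to attach a subspace $L$ of dimension $\delta$. The connectivity above provides a null-homotopy of $L\cap Z$ inside $Z$. We realize it as the boundary of a compactification of the cylinder
$$
(L\setminus Z)\times\kk
$$
by Laurent monomials. After a general projection, the cylinder becomes a closed subvariety of $\kk^N\setminus Z$, in which $L\setminus Z$ is a principal divisor.

Next we change the equations of $Z$ so that, away from $Z$, the cylinder is a connected component of the zero set of $c-1$ of them. The remaining equation can then be prescribed freely on this component, and we choose it to vanish exactly on $L\setminus Z$.

Several ingredients are classical. Modifying equations by powers and by multiples of one another is a standard device, used for example in \cite{EE}. Working with generators of the conormal module is standard for smooth affine varieties, as in \cite{Boratynski}. The simplicial argument of Section \ref{sec:simplicial} is adapted from the literature on homological stability \cite{HW,GRW}. The new step is the construction of the cylinder and its use in the induction.

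\subsection{Outline of the Paper}
\begin{itemize}
\item Section \ref{sec:simplicial}: We recall stellar subdivisions and prove an extension lemma for nondegenerate simplicial maps.
\item Section \ref{sec:complexes}: We introduce shellings and complexes of frames, and construct the null-homotopy.
\item Section \ref{sec:cylinder}: We compactify the cylinder, compute its boundary, and embed it in the complement of the arrangement.
\item Section \ref{sec:equations}: We construct the equations and prove the main theorem.
\item Section \ref{sec:application}: We derive the results on unions of lines and on Stanley--Reisner ideals.
\end{itemize}

\subsection{Notations}
\begin{itemize}
\item $\kk$ is an algebraically closed field of any characteristic, $S=\kk[x_1,\dots,x_N]$, and $\PP=\PP^{N-1}$. The image in $\PP$ of a cone $Z\subset\kk^N$ is written $\PP Z$.
\item A form is a homogeneous polynomial of positive degree, or zero. We write $V(\cdot)$ for zero sets, $I(\cdot)$ for vanishing ideals, and $\langle G\rangle$ for the linear span of $G$.
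\item An immersion is a morphism that is injective on tangent spaces.
\item Simplicial complexes contain the empty face and may be infinite. A complex is $(-1)$-connected if it has a vertex, and every complex is $j$-connected for $j\le-2$.
\end{itemize}

\section{Nondegenerate Simplicial Maps}\label{sec:simplicial}

This section collects the simplicial topology that we need. A general reference is \cite{Bjorner}.

\begin{defn}
Let $K$ be a simplicial complex and let $\sigma$ be a finite set with at least two elements. The stellar subdivision $\st_\sigma K$, with new vertex $*$, has the following faces:
\begin{enumerate}
\item the faces $\rho\in K$ with $\sigma\not\subset\rho$;
\item the sets $\rho\cup\{*\}$ with $\sigma\not\subset\rho$ and $\rho\cup\sigma\in K$.
\end{enumerate}
\end{defn}

If $\sigma\notin K$, then $\st_\sigma K=K$. The operation $\st_\sigma$ commutes with unions of complexes, and with forming a cone whose apex is not in $\sigma$.

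\begin{defn}
A simplicial map is nondegenerate if it is injective on every face. A complex $\F$ is weakly Cohen--Macaulay of dimension $n$ if $\lk_\F G$ is $(n-|G|-1)$-connected for every face $G$, including $G=\varnothing$.
\end{defn}

In that case $\lk_\F G$ is weakly Cohen--Macaulay of dimension $n-|G|$.

\begin{thm}[Zeeman \cite{Zeeman}]\label{thm:Zeeman}
Let $K_0\subset K$ be finite complexes, and let $f:|K|\to|\F|$ be a continuous map that is simplicial on $K_0$. Then $f|_{K_0}$ extends to a simplicial map on an iterated barycentric subdivision of $K$ relative to $K_0$.
\end{thm}

Such a relative subdivision is a sequence of stellar subdivisions at faces outside $K_0$. The next lemma is the bad simplex argument of \cite{HW} and \cite[\S2]{GRW}. We include the proof because we need all subdivisions to be stellar.

\begin{lem}\label{lem:extension}
Let $\F$ be weakly Cohen--Macaulay of dimension $n$, and let $K_0\subset K$ be finite complexes with $\dim K\le n$. After finitely many stellar subdivisions of $K$ at faces outside $K_0$, any given nondegenerate map $K_0\to\F$ extends to a nondegenerate map $K\to\F$.
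\end{lem}

\begin{proof}
We use induction on $n$, the case $n<0$ being trivial. Since $\F$ is $(n-1)$-connected, the map extends continuously to $|K|$. By Theorem \ref{thm:Zeeman}, we may assume that it has a simplicial extension $\phi$.

Call a nonempty face bad if each of its vertices has the same image as another of its vertices. The map $\phi$ is nondegenerate exactly when there is no bad face. Let $\sigma$ be a bad face of maximal size, and put $G=\phi(\sigma)$. Then $\sigma\notin K_0$ and $1\le|G|\le|\sigma|-1$. By maximality, $\phi$ restricts to a nondegenerate map $\lk_K\sigma\to\lk_\F G$.

The cone over $\lk_K\sigma$ has dimension at most $n-|\sigma|+1\le n-|G|$. By induction, the restricted map extends to a nondegenerate map $C\to\lk_\F G$, where $C$ is obtained from the cone by stellar subdivisions at faces outside $\lk_K\sigma$.

Subdivide $K$ at $\sigma$, identify the new vertex with the apex of the cone, and perform the same subdivisions. Each of them takes place at a face containing a new vertex. Their total effect is therefore to replace the join $\sigma*\lk_K\sigma$ by $\partial\sigma*C$. On this join we use $\phi$ on $\partial\sigma$ and the new map on $C$. A bad face of $\partial\sigma*C$ must lie in $\partial\sigma$. Hence we have removed $\sigma$ and created no new bad face, and the process terminates.
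\end{proof}

\section{Complexes Associated to Subspace Arrangements}\label{sec:complexes}

We now attach simplicial complexes to an arrangement and to one step of a shelling. There are three parts.
\begin{itemize}
\item \ref{sec:shellings}: We define shellings of arrangements.
\item \ref{sec:frames}: We prove that complexes of frames are highly connected.
\item \ref{sec:order}: We map a subdivided order complex into them.
\end{itemize}

\subsection{Shellings}\label{sec:shellings}

\begin{defn}\label{def:shelling}
A shelling of $Z\subset\kk^N$ is a sequence of linear subspaces $L_1,\dots,L_r$ with union $Z$ such that, for every $j\ge2$, the set
$$
L_j\cap(L_1\cup\cdots\cup L_{j-1})
$$
is a nonempty finite union of hyperplanes of $L_j$. The arrangement is shellable if some ordering of its irreducible components is a shelling.
\end{defn}

The members of a general shelling need not be components of $Z$, since one member may be contained in a later one.

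\begin{eg}\label{eg:shellings}
\begin{enumerate}
\item Distinct hyperplanes of a vector space form a shelling of their union, in any order.
\item The cone over a connected union of lines in $\PP$ is shellable. Order the lines so that each meets an earlier one.
\item Let $\Delta$ be a simplicial complex with vertices in $\{1,\dots,N\}$, and let $Z_\Delta=\bigcup_{F\in\Delta}\kk^F$. Then $Z_\Delta$ is shellable exactly when $\Delta$ is shellable in the sense of Bj\"orner and Wachs \cite{BW}, where purity is not required.
\end{enumerate}
\end{eg}

\subsection{The Complex of Frames}\label{sec:frames}

\begin{defn}
Let $E$ be a linear subspace contained in an arrangement $Z$. The complex of frames $\F_E(Z)$ has as faces the finite sets $G\subset\kk^N$ that are linearly independent modulo $E$ and satisfy $E+\langle G\rangle\subset Z$.
\end{defn}

Directly from the definition,
\begin{equation}\label{eq:links}
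\lk_{\F_E(Z)}G=\F_{E+\langle G\rangle}(Z),
\qquad
\F_{E'}(Z)\subset\F_E(Z)\quad\text{for }E\subset E'\subset Z.
\end{equation}

\begin{prop}\label{prop:frames}
Suppose that $Z$ has a shelling by subspaces of dimension at least $\delta$. For every linear subspace $E\subset Z$, the complex $\F_E(Z)$ is $(\delta-\dim E-2)$-connected. It is therefore weakly Cohen--Macaulay of dimension $\delta-\dim E-1$.
\end{prop}

\begin{proof}
The second assertion follows from the first and \eqref{eq:links}. For the first, put $m=\delta-\dim E$. There is nothing to prove for $m\le0$. We use induction on $m$, and then on the length of the shelling.

Suppose that $Z=L$ is a single subspace. Consider a finite subcomplex of $\F_E(L)$ of dimension at most $m-2$. Each of its faces spans, together with $E$, a proper subspace of $L$. A vector of $L$ outside these finitely many subspaces is the apex of a cone over the subcomplex. So $\F_E(L)$ is $(m-2)$-connected.

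In general write $Z=Z'\cup L$, where $L$ is the last member of the shelling. A linear subspace of $Z$ lies in $Z'$ or in $L$. If $E$ lies in only one of them, then $\F_E(Z)$ equals $\F_E(Z')$ or $\F_E(L)$, and we are done. Otherwise
$$
\F_E(Z)=\F_E(Z')\cup\F_E(L),\qquad \F_E(Z')\cap\F_E(L)=\F_E(Z'\cap L).
$$
By Example \ref{eg:shellings}(1), $Z'\cap L$ has a shelling by subspaces of dimension at least $\delta-1$. Thus the two pieces are $(m-2)$-connected and their intersection is $(m-3)$-connected. By the gluing lemma \cite[Lemma 10.3]{Bjorner}, the union is $(m-2)$-connected.
\end{proof}

\subsection{Frames on the Order Complex}\label{sec:order}

The following data are fixed until the end of Section \ref{sec:cylinder}.

\begin{notation}\label{not:step}
Let $Z\subset\kk^N$ have a shelling by subspaces of dimension between $\delta\ge1$ and $d$. Let $L\subset\kk^N$ be a subspace of dimension $\delta$ with
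$$
L\cap Z=H_1\cup\cdots\cup H_k,\qquad k\ge1,
$$
where the $H_i$ are distinct hyperplanes of $L$. Choose linear forms $\lambda_i$ on $L$ with kernels $H_i$, and put
$$
\gamma=\lambda_1\cdots\lambda_k,\qquad L^\circ=L\setminus Z=\{\gamma\ne0\}.
$$
A flat is the intersection of a nonempty set of the $H_i$. The smallest flat is $E_0=H_1\cap\cdots\cap H_k$. For a flat $E$, let $K_E$ be the complex whose vertices are the flats containing $E$ and whose faces are the chains of such flats.
\end{notation}

Flats are proper subspaces of $L$, so $\dim K_E\le\delta-\dim E-1$. Moreover,
\begin{equation}\label{eq:cone}
K_E\ \text{ is the cone with apex $E$ over }\ \bigcup_{E'\supsetneq E}K_{E'},
\end{equation}
where the union is read as $\{\varnothing\}$ when $E$ is a hyperplane of $L$.

\begin{prop}\label{prop:nullhomotopy}
There is a sequence of stellar subdivisions of $K_{E_0}$, inducing subdivisions $K'_E$ of all the $K_E$, and there are vectors $b_v\in\kk^N$ indexed by the vertices of $K'_{E_0}$, with the following property. For every flat $E$, the assignment $v\mapsto b_v$ is a nondegenerate simplicial map
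$$
K'_E\longrightarrow\F_E(Z).
$$
\end{prop}

\begin{proof}
We treat the flats one at a time, in order of nonincreasing dimension. Every stellar subdivision is applied to all the complexes at once. We maintain \eqref{eq:cone} for the flats that have not yet been treated.

When we reach $E$, vectors have been chosen on the base of the cone \eqref{eq:cone}. By \eqref{eq:links}, they define a nondegenerate map from the base to $\F_E(Z)$. By Proposition \ref{prop:frames} and Lemma \ref{lem:extension}, this map extends nondegenerately over the cone, after stellar subdivisions at faces outside the base.

Each face subdivided at this stage contains $E$ or a vertex created at this stage. So the complexes of the flats treated earlier do not change. None of these faces contains a flat that is still to be treated, so \eqref{eq:cone} persists for those flats.
\end{proof}

\begin{eg}
Let $\delta=2$ and $k\ge2$. Then $\PP L$ is a line meeting $\PP Z$ in $k$ points, and $K_{E_0}$ is a star with $k$ edges. Proposition \ref{prop:nullhomotopy} joins each of the $k$ points to a common point by a chain of lines in $\PP Z$.
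\end{eg}

\section{Compactification of Cylinders}\label{sec:cylinder}

Here we turn Proposition \ref{prop:nullhomotopy} into an algebraic variety. The construction has four steps.
\begin{itemize}
\item \ref{sec:leading}: We realize a stellar subdivision by adding a linear function.
\item \ref{sec:weights}: We attach a linear function to each vertex of $K'_{E_0}$.
\item \ref{sec:boundary}: We compactify $L^\circ\times\kk$ by the corresponding monomials and describe the boundary.
\item \ref{sec:embedding}: We project the result to $\kk^N$.
\end{itemize}

\subsection{Leading Sets}\label{sec:leading}

Let $(\ell_v)_{v\in W}$ be a finite family of linear functions on a real vector space, and put $\ell_{\max}=\max_v\ell_v$. The leading set at a point $w$ is
$$
\{v\in W\mid \ell_v(w)=\ell_{\max}(w)\}.
$$

\begin{defn}
Let $\Omega$ be a compact set and let $K$ be a complex with vertices in $W$. The family is adapted to $(\Omega,K)$ if, for every $w\in\Omega$, we have $\ell_{\max}(w)>0$ and the leading set at $w$ is a face of $K$.
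\end{defn}

The next lemma is a version of the standard realization of stellar subdivisions on convex polytopes \cite{ES}.

\begin{lem}\label{lem:stellar}
Suppose that $(\ell_v)$ is adapted to $(\Omega,K)$, and let $\sigma\subset W$ with $|\sigma|\ge2$. For all sufficiently small $\varepsilon>0$, the family obtained by adding
$$
\ell_*=\frac{1+\varepsilon}{|\sigma|}\sum_{v\in\sigma}\ell_v
$$
is adapted to $(\Omega,\st_\sigma K)$.
\end{lem}

\begin{proof}
Throughout, $\ell_{\max}$ refers to the original family. For each nonface $G\subset W$, the continuous function $\min_{v\in G}\ell_v/\ell_{\max}$ is less than $1$ on $\Omega$. By compactness, there is $\eta>0$ such that
$$
\{v\mid \ell_v(w)\ge(1-\eta)\ell_{\max}(w)\}\in K\qquad\text{for all }w\in\Omega.
$$
Let $\varepsilon<\eta/|\sigma|$. Fix $w\in\Omega$, and let $\rho$ be the new leading set with $*$ removed. It is contained in the old leading set, so $\rho\in K$. If $\sigma\subset\rho$, then $\ell_*(w)>\ell_{\max}(w)$, which contradicts $\rho\neq\varnothing$. Thus $\sigma\not\subset\rho$.

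Suppose that $*$ is leading. Then the mean of the numbers $\ell_v(w)$, $v\in\sigma$, is at least $(1-\varepsilon)\ell_{\max}(w)$. None of them exceeds $\ell_{\max}(w)$, so each is at least $(1-|\sigma|\varepsilon)\ell_{\max}(w)$. Hence $\rho\cup\sigma\in K$.
\end{proof}

\subsection{Weights}\label{sec:weights}

We use coordinates $w=(w_0,w_1,\dots,w_k)$ on $\R^{k+1}$. For a flat $E$, let
$$
A(E)=\{i\mid E\subset H_i\}\subset\{1,\dots,k\}.
$$
If $E\ne E_0$, this is a nonempty proper subset, and we let $\omega_E\in\R^{k+1}$ be its indicator vector, with zeroth coordinate $0$. We put $\omega_{E_0}=(1,0,\dots,0)$. Define the compact sets
$$
\Omega_E=\bigcup_{\rho\in K_E}\operatorname{conv}\{\omega_{E'}\mid E'\in\rho\}.
$$
Apart from the extra vertex $\omega_{E_0}$, this is the fine subdivision of the Bergman complex \cite{AK}.

\begin{lem}\label{lem:initial}
For a nonempty proper subset $A\subset\{1,\dots,k\}$, put
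$$
\ell_A(w)=\frac1{|A|}\sum_{i\in A}w_i-\frac1{k-|A|}\sum_{i\in\{1,\dots,k\}\setminus A}w_i .
$$
Set $\ell_{E_0}=w_0$, and $\ell_E=\ell_{A(E)}$ for the other flats. This family is adapted to $(\Omega_E,K_E)$ for every flat $E$.
\end{lem}

\begin{proof}
Suppose first that $w_1,\dots,w_k$ are not all equal. Let $M>0$ be the maximum of $\ell_A(w)$ over all nonempty proper subsets $A$. The function
$$
u(A)=k\sum_{i\in A}w_i-|A|\sum_{i=1}^kw_i-M|A|(k-|A|)
$$
equals $|A|(k-|A|)(\ell_A(w)-M)$ on these subsets, and it vanishes on the empty set and the full set. So $u\le0$, with equality at every maximizer $A$. For such an $A$, and for $i\in A$ and $j\notin A$, we get
$$
0\ge u(A\cup\{j\})+u(A\setminus\{i\})=k(w_j-w_i)+2M.
$$
Hence $w_i>w_j$. In other words, every maximizer has the form $\{i\ge1\mid w_i\ge a\}$ for some $a$.

Now let $w\in\Omega_E$ lie in the convex hull associated with a chain $\rho\in K_E$. If $w=\omega_{E_0}$, the leading set is $\{E_0\}$ and the maximum is $1$. Otherwise $w_1,\dots,w_k$ are not all equal, and every nonempty proper set $\{i\ge1\mid w_i\ge a\}$ equals $A(E')$ for some $E'\in\rho$. So $\ell_{\max}(w)\ge M>0$, and every leading flat other than $E_0$ belongs to $\rho$. If $E_0$ is leading, then $w_0>0$, so $E_0\in\rho$ as well.
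\end{proof}

Let $W$ be the vertex set of $K'_{E_0}$. Starting from Lemma \ref{lem:initial}, apply Lemma \ref{lem:stellar} along the sequence of subdivisions in Proposition \ref{prop:nullhomotopy}. At each step choose a rational $\varepsilon$ that is small enough for all flats. We obtain linear functions
$$
\ell_v=\sum_{i=0}^k a_{v,i}w_i,\qquad v\in W,
$$
with rational coefficients and the following properties.
\begin{enumerate}
\item[(W1)] The family is adapted to $(\Omega_E,K'_E)$ for every flat $E$.
\item[(W2)] $a_{v,0}\ge0$ and $a_{v,1}+\cdots+a_{v,k}=0$ for every $v$.
\item[(W3)] $a_{v,0}=0$ if $v$ is a vertex of $K'_E$ for some $E\ne E_0$.
\end{enumerate}
Properties (W2) and (W3) hold for the initial family, and each new function inherits them from the vertices of the subdivided face.

\subsection{The Boundary of the Cylinder}\label{sec:boundary}

Choose an integer $e>0$ such that all $ea_{v,i}$ are integers and
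\begin{equation}\label{eq:e}
e\,\ell_{\max}(w)>w_0+w_1\qquad\text{for all }w\in\Omega_{E_0}.
\end{equation}
Write $(x,s)$ for a point of $L^\circ\times\kk$, and define regular functions on this cylinder by
$$
z_v=s\lambda_1\cdot s^{ea_{v,0}}\prod_{i=1}^k\lambda_i^{-ea_{v,i}}\quad(v\in W),
\qquad
y_0=s^2\lambda_1,\qquad y_i=s\lambda_i\quad(1\le i\le k).
$$
By (W2), they all vanish at $s=0$ and are homogeneous of degree one in $x$.

\begin{defn}
Let $X^\circ$ be the image of the map
$$
L^\circ\times\kk\longrightarrow L\times\kk^W\times\kk^{k+1},\qquad (x,s)\longmapsto(x,z,y),
$$
and let $X$ be its Zariski closure.
\end{defn}

Then $X$ is an irreducible cone of dimension $\delta+1$. Since $s=y_1/\lambda_1$, we have
$$
X^\circ=X\cap\{\gamma\ne0\}\cong L^\circ\times\kk .
$$

\begin{prop}\label{prop:boundary}
Let $(x,z,y)\in X\setminus X^\circ$. Then $y=0$, and there is a flat $E$ such that
$$
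x\in E,\qquad \{v\mid z_v\ne0\}\in K'_E .
$$
\end{prop}

\begin{proof}
The point is the value at $t=0$ of a $\kk[[t]]$-point of $X$ whose generic point lies in the dense open set $\{s\ne0\}\subset X^\circ$. Let $\ord$ denote the order in $t$, and put
$$
m=\min_i\ord\lambda_i\ge0,\qquad w_i=\ord\lambda_i-m\quad(1\le i\le k),\qquad w_0=-\ord s.
$$
Let $w_0^+=\max(w_0,0)$ and $w^+=(w_0^+,w_1,\dots,w_k)$. Using (W2), we find
\begin{equation}\label{eq:orders}
\ord z_v=m+w_1-w_0-e\,\ell_v(w),\qquad \ord y_i\ge m-w_0-w_0^+\quad(0\le i\le k).
\end{equation}

Suppose that $w^+=0$. Since $\gamma$ vanishes at $t=0$, we have $m>0$. By (W2), all $z_v$ and $y_i$ have order at least $m$. So $x\in E_0$, $z=0$ and $y=0$, as required.

Now assume $w^+\ne0$. For $a>0$, the set $\{i\ge1\mid w_i\ge a\}$ is a proper subset of $\{1,\dots,k\}$. It contains every $j$ for which $\lambda_j$ is a linear combination of the $\lambda_i$ indexed by the set. It is therefore empty or equal to $A(E')$ for a flat $E'\ne E_0$. These sets are nested, so $w^+$ is a positive multiple of a point of $\Omega_E$, where
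$$
E=\begin{cases}E_0 & \text{if }w_0>0,\\[2pt] \bigcap_{i\ge1,\ w_i>0}H_i & \text{if }w_0\le0.\end{cases}
$$
By (W1), the leading set $\rho$ at $w^+$ is a face of $K'_E$.

We claim that $\rho$ is also the leading set at $w$, and that $\ell_{\max}(w)=\ell_{\max}(w^+)$. Only the case $w_0<0$ needs an argument. There $E\ne E_0$, so by (W3) the functions $\ell_v$ with $v\in\rho$ take the same values at $w$ and $w^+$. By (W2), the other functions satisfy $\ell_v(w)\le\ell_v(w^+)$. This proves the claim.

Thus the minimum $\nu\ge0$ of the orders of the $z_v$ is attained exactly on $\rho$. In particular, $z_v$ vanishes at $t=0$ for $v\notin\rho$. By \eqref{eq:e} and \eqref{eq:orders},
$$
0\le\nu=m+w_1-w_0-e\,\ell_{\max}(w^+)<m-w_0-w_0^+ .
$$
Hence $y=0$. If $w_0>0$, the same inequality gives $m>0$, so $x\in E_0$. If $w_0\le0$, then $\lambda_i$ has positive order whenever $w_i>0$, so $x\in E$.
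\end{proof}

\subsection{Embedding the Cylinder}\label{sec:embedding}

\begin{prop}\label{prop:cylinder}
In the situation of Notation \ref{not:step}, assume $N\ge d+\delta+2$. There exist a closed subvariety $T\subset\PP$ and a form $\mu$ such that:
\begin{enumerate}
\item $T\cap\PP Z=T\cap V(\mu)$;
\item there is an isomorphism $\PP L^\circ\times\kk\to T\setminus\PP Z$ whose restriction to $\PP L^\circ\times\{0\}$ is the inclusion;
\item $\OO(1)$ is trivial on $T\setminus\PP Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a map $\Psi:X\to\kk^N\times\kk^j$ good if it is the restriction of a linear map and satisfies the following conditions.
\begin{enumerate}
\item[(a)] $\Psi$ has no zero on $X\setminus\{0\}$.
\item[(b)] $\Psi$ maps $X\setminus X^\circ$ into $Z\times\{0\}$, and it maps the point $(x,s=0)$ of $X^\circ$ to $(x,0)$.
\item[(c)] $\Psi|_{X^\circ}$ is an injective immersion whose image is disjoint from $Z\times\{0\}$.
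\end{enumerate}

Step 1. We show that the map
$$
\Psi=(\psi,y),\qquad \psi=x+\sum_{v\in W}z_vb_v,
$$
is good. Take a point of $X\setminus X^\circ$, and let $E$ be the flat given by Proposition \ref{prop:boundary}. By Proposition \ref{prop:nullhomotopy}, the vectors $b_v$ with $z_v\ne0$ are linearly independent modulo $E$, and together with $E$ they span a subspace of $Z$. So $\psi$ lies in $Z$ at this point, and it vanishes only if $x=0$ and $z=0$.

On $\{s\ne0\}\subset X^\circ$ we have $y_1\ne0$. Here $\Psi$ has a regular left inverse: we recover $s=y_0/y_1$, then $\lambda_i=y_i/s$, then the $z_v$, and finally $x=\psi-\sum z_vb_v$. On $\{s=0\}$ we have $\Psi=(x,0)$ with $x\notin Z$. The differential is injective there too, because $dy_1=\lambda_1\,ds$. This proves (a), (b) and (c).

Step 2. Let $\Psi$ be good with $j\ge1$. Consider the following three subsets of $\kk^{N+j}$:
\begin{itemize}
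\item the differences of two points of $\Psi(X)$;
\item the differences of a point of $\Psi(X)$ and a point of $Z\times\{0\}$;
\item the images under $d\Psi$ of tangent vectors to $X^\circ$.
\end{itemize}
Each is a constructible cone of dimension at most $d+\delta+2<N+j$. Choose a vector outside all three whose last coordinate is nonzero. Composing $\Psi$ with the projection along this vector onto $\kk^N\times\kk^{j-1}$ gives another good map. Repeating this, we obtain a good map $\Theta:X\to\kk^N$.

Step 3. Let $B$ be the graded coordinate ring of $X$. By (a), it is a finite $S$-module through $\Theta$. By (b) and (c), the map
$$
X^\circ=\Theta^{-1}(\kk^N\setminus Z)\longrightarrow\kk^N\setminus Z
$$
is a finite injective immersion, and hence a closed embedding. The cokernel of $S\to B$ is therefore supported on $Z$. So for some $a\ge1$, the ideal $I(Z)^aB$ is contained in the image of $S$.

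The zero set of this ideal in $X$ is $\{\gamma=0\}$, so the ideal contains a positive power of $\gamma$. This power equals $\mu\circ\Theta$ for some form $\mu$. Then $T=\PP(\Theta(X))$ satisfies (1) and (2), and the nowhere vanishing section $\lambda_1$ gives (3).
\end{proof}

\section{Equations of Subspace Arrangements}\label{sec:equations}

It remains to produce the equations. We do so in two steps.
\begin{itemize}
\item \ref{sec:attaching}: We attach a principal divisor in a smooth affine variety without adding an equation.
\item \ref{sec:main}: We apply this along a shelling.
\end{itemize}

\subsection{Attaching a Principal Divisor}\label{sec:attaching}

We use the following consequence of the cancellation theorem.

\begin{thm}[Bass \cite{Bass}]\label{thm:Bass}
Over a commutative Noetherian ring of dimension $t$, a finitely generated stably free module of rank greater than $t$ is free.
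\end{thm}

\begin{prop}\label{prop:attach}
Let $Y\subset\PP$ be the zero set of $c$ forms. Let $T\subset\PP$ be a closed subvariety, and let $\mu$ be a form with $T\cap Y=T\cap V(\mu)$. Assume that $T^\circ=T\setminus Y$ is nonempty and smooth of pure dimension $t$, where
$$
N-c\le t\le c-2,
$$
and that $\OO(1)$ and the cotangent bundle are trivial on $T^\circ$. Then, for every regular function $h$ on $T^\circ$, the set
$$
Y\cup\{x\in T^\circ\mid h(x)=0\}
$$
is the zero set of $c$ forms. The case $h=0$ is allowed.
\end{prop}

\begin{proof}
Step 1. We arrange that one equation of $Y$ has no zero on $T^\circ$. After taking powers, the $c$ equations have the same degree. They define a morphism $T^\circ\to\PP^{c-1}$, which is not surjective because $t<c-1$. After a linear change, we may write
$$
Y=V(g,p_1,\dots,p_{c-1}),
$$
where $p_1,\dots,p_{c-1}$ have no common zero on $T^\circ$. Both $g$ and $\mu$ then vanish on $T\cap V(p_1,\dots,p_{c-1})$. By the Nullstellensatz, suitable powers $g^a$ and $\mu^b$ of the same degree lie in $(p_1,\dots,p_{c-1})+I(T)$. Hence there is a form $p\in(p_1,\dots,p_{c-1})$ of that degree with
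$$
g^a+p\equiv\mu^b \pmod{I(T)}.
$$
Replace $g$ by $g^a+p$. The zero set is still $Y$, and now $T\cap V(g)=T\cap Y$. Taking powers again, we assume that $g$ and the $p_i$ have the same degree.

Step 2. We isolate $T^\circ$ in the zero set of the other equations. Let $U=\PP\setminus V(g)$, and let $J\subset\OO(U)$ be the ideal of $T^\circ$ in this affine variety. The Euler sequence and the conormal sequence split on $T^\circ$. They show that $J/J^2$ is a stably free module of rank $N-1-t\le c-1$. Add a free module to bring the rank up to $c-1>t$. The sum is free by Theorem \ref{thm:Bass}, so $J/J^2$ is generated by $c-1$ elements.

For all large $m$, we can write these generators as $q_i/g^{m-1}$ with forms $q_i\in I(T)$. Each $p_i$ vanishes on $T\cap V(g)$, so for large $m$ we also have homogeneous decompositions
$$
p_i^m=g\,u_i+r_i,\qquad r_i\in I(T)^2 .
$$
Define the forms
$$
p'_i=r_i+g\,q_i=p_i^m+g\,(q_i-u_i).
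$$
The second expression shows that $V(g,p'_1,\dots,p'_{c-1})=Y$. The first shows that the functions $p'_i/g^m$ lie in $J$ and generate $J/J^2$. By Nakayama's lemma, they generate $J$ near each point of $T^\circ$. Thus $T^\circ$ is open and closed in
$$
C=U\cap V(p'_1,\dots,p'_{c-1}).
$$

Step 3. Consider the regular function on $C$ that equals $h$ on $T^\circ$ and $1$ on $C\setminus T^\circ$. Extend it to $U$, and write the extension as $g'/g^l$, where $g'$ is a form divisible by $g$. The set $V(g',p'_1,\dots,p'_{c-1})$ meets $V(g)$ in $Y$, and it meets $U$ in the zero set of $h$.
\end{proof}

\subsection{The Main Theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $1\le\delta\le d$, and suppose that $Z\subset\kk^N$ has a shelling by subspaces of dimension between $\delta$ and $d$. If $N\ge d+\delta+2$, then $Z$ is the zero set of $N-\delta$ forms. If, moreover, $Z$ has an irreducible component of dimension $\delta$, then $\ara Z=N-\delta$.
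\end{thm}

\begin{proof}
Put $c=N-\delta$. Let $L_1,\dots,L_r$ be the shelling, and let $Z_j=L_1\cup\cdots\cup L_j$. We prove by induction on $j$ that $\PP Z_j$ is the zero set of $c$ forms. For $j=1$, at most $c$ linear forms suffice.

Let $j\ge2$, and put $L=L_j$, $L^\circ=L\setminus Z_{j-1}$ and $Y=\PP Z_{j-1}$. The variety $\PP L^\circ$ is the complement of at least one hyperplane in $\PP L$. It is thus open in an affine space, and its cotangent bundle and $\OO(1)$ are trivial. Also $N-c=\delta$ and $c-2\ge d$, so the dimension hypothesis of Proposition \ref{prop:attach} holds whenever $\delta\le t\le d$.

If $\dim L>\delta$, take $T=\PP L$, so that $t=\dim L-1$. Let $\mu$ be a product of linear forms that cuts out $L\cap Z_{j-1}$ on $L$. Proposition \ref{prop:attach} with $h=0$ shows that $Y\cup\PP L$ is the zero set of $c$ forms.

If $\dim L=\delta$, apply Proposition \ref{prop:cylinder} to $Z_{j-1}$ and $L$. It gives $T$ and $\mu$ with $T^\circ\cong\PP L^\circ\times\kk$, so that $t=\delta$. Let $h$ be the coordinate on the factor $\kk$. Its zero set is $\PP L^\circ$, and Proposition \ref{prop:attach} gives the same conclusion.

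This completes the induction. The last assertion follows from Krull's height theorem.
\end{proof}

\section{Application: Unions of Lines and Stanley--Reisner Ideals}\label{sec:application}

We first take all the subspaces to have the same dimension.

\begin{cor}\label{cor:planes}
A shellable union of $m$-planes in $\PP^n$ is a set-theoretic complete intersection if $n\ge2m+3$. In particular, for $n\ge5$, a finite union of lines in $\PP^n$ is a set-theoretic complete intersection if and only if it is connected.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $N=n+1$ and $d=\delta=m+1$. For lines, connectedness gives shellability by Example \ref{eg:shellings}(2), and it is necessary by \cite{Hartshorne}.
\end{proof}

The following intrinsic statement needs no numerical hypothesis.

\begin{cor}
The coordinate ring of an equidimensional shellable arrangement is the quotient of a standard graded complete intersection by its nilradical. This applies to the Stanley--Reisner ring of every pure shellable complex.
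\end{cor}

\begin{proof}
We may assume that the dimension $d$ is positive. Embed $\kk^N$ linearly in $\kk^{N'}$ with $N'\ge2d+2$. The $N'-d$ forms given by Theorem \ref{thm:main} generate an ideal of height $N'-d$, so they are a regular sequence.
\end{proof}

Now let $\Delta\neq\{\varnothing\}$ be a simplicial complex with vertices in $\{1,\dots,N\}$, and let $\kk[\Delta]=S/I_\Delta$. The largest size of a face of $\Delta$ is $d=\dim\kk[\Delta]$, and $\height I_\Delta=N-d$. We use three standard facts \cite{BH}: $\pd\kk[\Delta]=N-\depth\kk[\Delta]$; the depth is positive and at most the size of every facet; and depth at least $2$ forces $\Delta$ to be connected.

\begin{thm}\label{thm:SR}
We have
$$
\ara Z_\Delta=\pd\kk[\Delta],
$$
and this value is attained by homogeneous equations, in each of the following cases.
\begin{enumerate}
\item $\Delta$ is shellable, its smallest facet has $\delta$ vertices, and $N\ge d+\delta+2$.
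\item $\delta=\depth\kk[\Delta]$, the $(\delta-1)$-skeleton of $\Delta$ is shellable, and $N\ge d+\delta+2$.
\item $\depth\kk[\Delta]\le2$ and $\height I_\Delta\ge4$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), Theorem \ref{thm:main} and \eqref{eq:Lyubeznik} give
$$
N-\delta\le\pd\kk[\Delta]\le\ara Z_\Delta\le N-\delta .
$$

In case (2), every facet of the skeleton has $\delta$ vertices. List these facets in a shelling order, followed by the remaining faces of $\Delta$ with more than $\delta$ vertices, in order of increasing size. Each of the latter meets its predecessors in its whole boundary. We obtain a shelling of $Z_\Delta$ by subspaces of dimension between $\delta$ and $d$. Hence $\ara Z_\Delta\le N-\delta=\pd\kk[\Delta]$, and \eqref{eq:Lyubeznik} gives equality.

Case (3) is a special case of (2), because finite sets of points and connected graphs are shellable.
\end{proof}

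The inequality in (1) holds as soon as $N\ge2d+2$. So in each dimension, Theorem \ref{thm:SR} covers all but finitely many shellable complexes, up to isomorphism.

\begin{eg}
The boundary complex of a simplicial polytope is shellable \cite{BM}. Hence the Stanley--Reisner ideal of every simplicial $d$-polytope with at least $2d+2$ vertices is a set-theoretic complete intersection. For $d=2$ this agrees with \cite{BT-polygon}.
\end{eg}

\begin{rem}\label{rem:limits}
Shellability cannot be replaced by the Cohen--Macaulay property over all fields, even in large codimension. Over $\C$, if $Z_\Delta$ is defined by $N-\delta$ equations, then its intersection with the unit sphere is $(\delta-2)$-connected by a theorem of Hamm \cite{Hamm}. The space $|\Delta|$ is a retract of this intersection. So no triangulation of the Poincar\'e homology sphere gives a set-theoretic complete intersection.

We do not know whether the bound $N\ge d+\delta+2$ is necessary. It enters the proof in the general projection of Proposition \ref{prop:cylinder} and in the first two steps of Proposition \ref{prop:attach}. In particular, we leave open the case of connected unions of lines in $\PP^3$ and $\PP^4$.
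\end{rem}

\end{document}
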